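\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\comp}[1]{\mathbf{#1}}
\newcommand{\key}{\kappa}
\newcommand{\atom}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cross}{\mathrm{cr}}
\newcommand{\cover}{\lessdot}

\begin{document}

\title{A Thoma theorem for the key poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
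Thoma's theorem classifies the extreme nonnegative harmonic functions on Young's lattice. We prove its analog for the key poset, the partial order on weak compositions whose saturated chains are standard key tableaux and whose covers give the Pieri rule for Demazure atoms. The extreme harmonic functions are indexed by a Thoma parameter together with a flag, which assigns a point of the unit interval to each row, and they are given explicitly by flagged Jacobi--Trudi determinants and Demazure operators. As applications, we obtain a P\'olya theorem for Demazure atoms, and we show that any two consecutive rows in Plancherel growth have equal length infinitely often.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Young's lattice records the branching of representations of the symmetric groups and the Pieri rule for Schur functions. The central theorem on its structure in large rank is due to Edrei \cite{Edr52} and Thoma \cite{Tho64}. It says that the extreme nonnegative solutions of
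\[ \varphi(\varnothing)=1, \qquad \varphi(\mu)=\sum_{\mu\cover\lambda}\varphi(\lambda) \]
are the specializations $\varphi(\mu)=s_\mu(\omega)$, where $\omega=(\alpha,\beta,\gamma)$ ranges over the \emph{Thoma simplex}. This one statement classifies the characters of the infinite symmetric group, the totally positive Toeplitz matrices, and the ways to grow a random Young tableau that is uniform given its shape. Vershik and Kerov \cite{VK81} identified $\alpha$ and $\beta$ as the growth rates of the rows and columns.

The \emph{key polynomials} of Demazure \cite{Dem74} and the \emph{Demazure atoms} of Lascoux and Sch\"utzenberger \cite{LS90} are nonsymmetric counterparts of Schur polynomials. Assaf and van Willigenburg \cite{AvW} introduced the corresponding counterpart of Young's lattice. Their \emph{key poset} is a partial order on weak compositions whose saturated chains are the standard key tableaux. After reversing the rows, its covers also give the Pieri rule for atoms of Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW11}. The analog of Thoma's problem therefore asks for all the ways to grow a random key tableau that is uniform given its shape. Equivalently, it asks for all linear functionals that are nonnegative on atoms and respect the Pieri rule.

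Thoma's theorem has been extended to Jack polynomials by Kerov, Okounkov and Olshanski \cite{KOO98}, to Macdonald polynomials by Matveev \cite{Mat19}, and to fundamental quasisymmetric functions by Gnedin and Olshanski \cite{GO06}. In each case the basis has nonnegative structure constants, at least in a range of parameters, and the extreme functionals are ring homomorphisms. Both properties fail here. Products of atoms have negative coefficients, and Hodges \cite{Hod26} recently showed that even a product of two key polynomials need not be atom positive.

The closest probabilistic work is that of Romik and \'Sniady \cite{RS15}, who showed that the jeu de taquin path in Plancherel growth is a second class particle with a random asymptotic direction, and of \'Sniady \cite{Sni14}, who treated all Thoma parameters. We do not use their results, but we borrow their picture, in which a marked row moves along the rim of the diagram, and the order in which \'Sniady lists the parameters.

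In this paper, we solve Thoma's problem for the key poset. Divide the unit interval into pieces of lengths $\beta_1,\beta_2,\ldots,\gamma,\ldots,\alpha_2,\alpha_1$. Theorem~\ref{thm:main} shows that an extreme harmonic function is specified by $\omega$ and a \emph{flag}, a sequence of points $u_1,u_2,\ldots$ at which to cut this interval, one for each row. For weakly increasing $u$, the functional sends a monomial to a flagged Jacobi--Trudi determinant whose $i$th row uses the part of $\omega$ below $u_i$. Demazure operators give the other cases. This is a theorem on asymptotic positivity, and it does not give a new Littlewood--Richardson rule.

We begin in Section~\ref{sec:poset} with the poset and its harmonic functions. In Section~\ref{sec:poly}, we relate atoms to flagged determinants, and in Section~\ref{sec:flags} we use these to construct the harmonic functions indexed by flags. In Section~\ref{sec:thoma}, we prove that these are exactly the extreme ones. The point is that the number of chains below a composition is governed by a product of Littlewood--Richardson coefficients, up to an error caused by one row overtaking another, and the poset permits only $O(\sqrt{n})$ such errors for each row in $n$ steps. We end with two applications: a necessary and sufficient condition for $(x_1+\cdots+x_n)^Nf$ to have positive atom coefficients for large $N$, and a criterion for two rows of a growing Young diagram to tie infinitely often.

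\section{Posets}
\label{sec:poset}

A \newword{weak composition} $\comp{a}=(a_1,a_2,\ldots)$ is a sequence of nonnegative integers with finite sum $\rk(\comp{a})$. We call $a_i$ the length of row $i$, and we write $\lambda(\comp{a})$ for the partition that rearranges $\comp{a}$. Let $\varepsilon_j$ be the $j$th unit vector, and let $s_i$ exchange rows $i$ and $i+1$. For a partition $\lambda$, let $\lambda'$ be its conjugate and $\dim\lambda$ the number of standard Young tableaux of shape $\lambda$.

\begin{definition}[\cite{AvW}]
The \newword{key poset} $\K$ is the graded poset on weak compositions in which $\comp{a}\cover\comp{b}$ if and only if $\comp{b}=\comp{a}+\varepsilon_j$ for some $j$ and no $i>j$ has $a_i=a_j+1$.
\label{def:poset}
\end{definition}

The compositions supported in the first $n$ rows form an order ideal $\K_n$. This is the poset with the covers of \cite[Theorem~2.3]{AvW}, with its rows listed in the opposite order. Thus $\K$ is the limit of those posets under prepending zeros, and the partitions form a copy of Young's lattice in $\K$. We use nothing from \cite{AvW} beyond this definition.

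\begin{example}
The two saturated chains ending at $(1,2)$ are
\[ \varnothing\cover(1,0)\cover(1,1)\cover(1,2) \qquad\text{and}\qquad \varnothing\cover(0,1)\cover(0,2)\cover(1,2). \]
The composition $(1,1)$ does not cover $(0,1)$.
\end{example}

Let $S_i\comp{a}$ be the result of sorting rows $i$ and $i+1$ into weakly decreasing order.

\begin{lemma}
The key poset has the following properties.
\begin{enumerate}
\item The map $\comp{a}\mapsto\lambda(\comp{a})$ gives a bijection from saturated chains between $\varnothing$ and $\comp{b}$ to saturated chains between $\varnothing$ and $\lambda(\comp{b})$ in Young's lattice.
\item If $\comp{a}\cover\comp{b}$, $i<j$ and $a_i<a_j$, then $b_i<b_j$.
\item If $\comp{a}\cover\comp{b}$, then $S_i\comp{a}\cover S_i\comp{b}$.
\end{enumerate}
\label{lem:poset}
\end{lemma}

\begin{proof}
The elements covered by $\comp{b}$ are obtained by choosing a positive row length and shortening the last row of that length. There is one for each corner of $\lambda(\comp{b})$, which gives (1). Statement (2) is immediate from Definition~\ref{def:poset}.

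For (3), let $j$ be the row that is shortened. If $j\notin\{i,i+1\}$, then it is still the last row of its length after sorting. If $j\in\{i,i+1\}$ and $b_i\neq b_{i+1}$, then the same is true in its new position, and shortening it leaves the two rows sorted. If $j\in\{i,i+1\}$ and $b_i=b_{i+1}$, then $j=i+1$ and $S_i$ fixes both $\comp{a}$ and $\comp{b}$.
\end{proof}

\begin{definition}
A function $\varphi:\K\to\mathbb{R}_{\geq0}$ is \newword{harmonic} if $\varphi(\varnothing)=1$ and
\[ \varphi(\comp{a})=\sum_{\comp{a}\cover\comp{b}}\varphi(\comp{b}) \]
for all $\comp{a}$. It is \newword{extreme} if it is an extreme point of the set of harmonic functions.
\end{definition}

A harmonic function defines a random chain $\comp{a}(0)\cover\comp{a}(1)\cover\cdots$ that begins with any given saturated chain from $\varnothing$ to $\comp{b}$ with probability $\varphi(\comp{b})$. We write $\lambda(n)=\lambda(\comp{a}(n))$. Given $\comp{a}(n)$ and the later terms, the earlier chain is uniform, and every random chain with this property arises from a harmonic function. We use two general facts \cite{Dyn78}, \cite[\S9]{Ols03}. First, $\varphi$ is extreme if and only if every tail event of its chain has probability $0$ or $1$. Second, every harmonic function is the average of the extreme ones under a unique probability measure.

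Let $\Lambda$ be the ring of symmetric functions. A \newword{positive specialization} is a ring homomorphism $\omega:\Lambda\to\mathbb{R}$ that is nonnegative on Schur functions, and its \newword{mass} is $h_1(\omega)$. Specializations are added by taking the union of alphabets, and we write $\omega'\leq\omega$ if $\omega=\omega'+\omega''$ for a positive specialization $\omega''$. The positive specializations of mass at most $1$ form a compact set under pointwise convergence, and so $\leq$ is a closed relation on this set.

\begin{theorem}[\cite{Edr52,Tho64,VK81}; see \cite{BO17}]
The following hold.
\begin{enumerate}
\item The positive specializations are given by
\[ \sum_m h_m(\omega)z^m=e^{\gamma z}\prod_j\frac{1+\beta_jz}{1-\alpha_jz}, \]
for unique summable sequences $\alpha_1\geq\alpha_2\geq\cdots\geq0$ and $\beta_1\geq\beta_2\geq\cdots\geq0$ and a unique $\gamma\geq0$.
\item The extreme harmonic functions on Young's lattice are $\mu\mapsto s_\mu(\omega)$ for $\omega$ of mass $1$. Almost surely, the associated chain has $\lambda_r(n)/n\to\alpha_r$ and $\lambda'_j(n)/n\to\beta_j$.
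\item Let $\psi$ be a linear functional on $\Lambda(Y_1)\otimes\cdots\otimes\Lambda(Y_p)$ that is nonnegative on products of Schur functions and satisfies $\psi(g\,h_1[Y_1+\cdots+Y_p])=\psi(g)$ for all $g$. Then $\psi$ is integration against a finite measure on $p$-tuples of positive specializations of total mass $1$.
\end{enumerate}
\label{thm:thoma}
\end{theorem}

Part (3) is the Vershik--Kerov ring theorem combined with (1). We call a positive specialization of mass $1$ a \newword{Thoma parameter}. If $\varphi$ is extreme on $\K$, then the chain $\lambda(n)$ also has trivial tail. By Lemma~\ref{lem:poset}(1), there is then a Thoma parameter $\omega$, the \newword{parameter of $\varphi$}, such that for all $\mu$,
\begin{equation}
\sum_{\lambda(\comp{a})=\mu}\varphi(\comp{a})=s_\mu(\omega).
\label{e:project}
\end{equation}

\section{Polynomials}
\label{sec:poly}

Let $R_k=\mathbb{R}[x_1,\ldots,x_k]$ and $R=\bigcup_kR_k$. The \newword{Demazure operators} are
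\[ \pi_if=\partial_i(x_if), \qquad\text{where}\quad \partial_if=\frac{f-s_if}{x_i-x_{i+1}}. \]
They are idempotent, satisfy the braid relations, and commute with multiplication by polynomials symmetric in $x_i,x_{i+1}$. The image of $\pi_i$ consists of those polynomials.

\begin{definition}[\cite{Dem74,LS90}]
The \newword{key polynomials} $\key_{\comp{a}}$ and \newword{Demazure atoms} $\atom_{\comp{a}}$ both equal $x^{\comp{a}}$ when $\comp{a}$ is a partition. For $a_i>a_{i+1}$, they satisfy
\[ \key_{s_i\comp{a}}=\pi_i\key_{\comp{a}} \qquad\text{and}\qquad \atom_{s_i\comp{a}}=(\pi_i-1)\atom_{\comp{a}}. \]
\end{definition}

We recall their standard properties \cite{LS90,RS95}. Each family, indexed by $\K_k$, is a basis for $R_k$. If $a_i=a_{i+1}$, then $\pi_i$ fixes both $\key_{\comp{a}}$ and $\atom_{\comp{a}}$, and if $a_i<a_{i+1}$, then $\pi_i\atom_{\comp{a}}=0$. In particular, $\pi_i$ preserves \newword{atom positivity}, the property of having nonnegative coefficients in the atom basis. The Schur polynomial $s_\mu(x_1,\ldots,x_k)$ equals $\key_{(\mu_k,\ldots,\mu_1)}$, and it is the sum of $\atom_{\comp{a}}$ over $\comp{a}\in\K_k$ with $\lambda(\comp{a})=\mu$.

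For a permutation with reduced word $\sigma=s_{i_1}\cdots s_{i_\ell}$, set $\pi^\sigma=\pi_{i_\ell}\cdots\pi_{i_1}$. If $\sigma(i)>\sigma(i+1)$, then $\pi^\sigma f$ is symmetric in $x_i,x_{i+1}$. We say that $\sigma$ \newword{sorts} a sequence $u$ if $u\sigma=(u_{\sigma(1)},u_{\sigma(2)},\ldots)$ is weakly increasing.

Write $\langle f,\comp{d}\rangle$ for the coefficient of $\atom_{\comp{d}}$ in $f$. By the formulas above, $\langle f,\comp{d}\rangle=\langle\pi_if,s_i\comp{d}\rangle$ whenever $d_i\geq d_{i+1}$. For weakly increasing $\comp{d}$, the orthogonality of keys and atoms, due to Fu and Lascoux \cite{FL09}, gives $\langle f,\comp{d}\rangle$ as a monomial coefficient. Together, for $f\in R_M$ and $\sigma$ sorting $\comp{d}=(d_1,\ldots,d_M)$, we have
\begin{equation}
\langle f,\comp{d}\rangle=[x^{\comp{d}\sigma}]\Big(\pi^\sigma f\cdot\prod_{1\leq i<j\leq M}(1-x_i/x_j)\Big).
\label{e:coefficient}
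\end{equation}

The following is a case of the Pieri rule in \cite{HLMvW11}. We include a short proof.

\begin{proposition}
For $\comp{a}\in\K_k$, we have $(x_1+\cdots+x_k)\atom_{\comp{a}}=\sum\atom_{\comp{b}}$, where the sum is over $\comp{b}\in\K_k$ covering $\comp{a}$.
\label{prop:pieri}
\end{proposition}

\begin{proof}
If $\comp{a}$ is a partition, then every $\comp{a}+\varepsilon_j$ covers it, and $\atom_{\comp{a}+\varepsilon_j}=x_jx^{\comp{a}}$. Now suppose the formula holds for $\comp{a}$ with $a_i>a_{i+1}$, and apply $\pi_i-1$. The term indexed by $\comp{a}+\varepsilon_j$ becomes the term indexed by $s_i(\comp{a}+\varepsilon_j)$, and one index covers $\comp{a}$ exactly when the other covers $s_i\comp{a}$. The only exception is $j=i+1$ with $a_i=a_{i+1}+1$. In that case the term is killed, and $s_i(\comp{a}+\varepsilon_j)$ does not cover $s_i\comp{a}$.
\end{proof}

From now on, we identify a function $\varphi$ on $\K$ with the linear functional on $R$ given by $\varphi(\atom_{\comp{a}})=\varphi(\comp{a})$.

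\begin{lemma}
If $\varphi$ is harmonic with chain $\comp{a}(n)$, then $\varphi\circ\pi_i$ is harmonic with chain $S_i\comp{a}(n)$. If $\varphi$ is extreme, then so is $\varphi\circ\pi_i$.
\label{lem:factor}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poset}, $S_i\comp{a}(n)$ is a chain, and it begins with a given chain to $\comp{b}$ with probability $\sum_{S_i\comp{a}=\comp{b}}\varphi(\comp{a})=\varphi(\pi_i\atom_{\comp{b}})$. Its tail events are tail events of $\comp{a}(n)$.
\end{proof}

We next extend the determinant for flagged Schur polynomials \cite{LS82,Wac85} linearly to all polynomials.

\begin{definition}
For a sequence $Z=(Z_1,\ldots,Z_k)$ of alphabets or specializations, let $D_Z$ be the linear map on Laurent polynomials in $x_1,\ldots,x_k$ given by
\[ D_Z(x^\eta)=\det\big(h_{\eta_i-i+j}[Z_i]\big)_{i,j=1}^k. \]
\end{definition}

\begin{lemma}
The map $D_Z$ has the following properties on $R_k$.
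\begin{enumerate}
\item Let $Z_i=\{x_1,\ldots,x_{n_i}\}$ with $n_1<\cdots<n_k$. Then $D_Z=\pi^\tau$, where $\tau$ is the shortest permutation with $\tau(n_i)=i$ for all $i$. Moreover $D_Z(\key_{\comp{b}})=\key_{\comp{c}}$, where $c_{n_i}=b_i$ and the other parts of $\comp{c}$ are zero.
\item If $Z_i=Z_{i+1}$, then $D_Z\circ\pi_i=D_Z$.
\item If $Z_{i+1}=Z_i+y$ for a single variable $y$, and $g$ is symmetric in $x_i,x_{i+1}$, then $D_Z(g)$ is unchanged when $Z_i$ is replaced by $Z_{i+1}$.
\end{enumerate}
\label{lem:det}
\end{lemma}

\begin{proof}
Suppose first that $n_i=i$ for all $i$. Subtracting $x_1$ times each column from the next clears the first row except for $x_1^{\eta_1}$, and removes $x_1$ from the other alphabets. By induction, $D_Z$ is the identity. Next, suppose $n_i=p$ and no $n_j$ equals $p+1$. The other rows are symmetric in $x_p,x_{p+1}$, and $\pi_ph_m(x_1,\ldots,x_p)=h_m(x_1,\ldots,x_{p+1})$. Thus $\pi_p$ raises $n_i$ by one, as in \cite{Wac85}. On key polynomials, it moves $b_i$ past a zero. Raising $n_k$ first, then $n_{k-1}$, and so on, proves (1).

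If $Z_i=Z_{i+1}$, then replacing $(\eta_i,\eta_{i+1})$ by $(\eta_{i+1}-1,\eta_i+1)$ exchanges two rows. Hence $D_Z$ kills $x_i^{-1}g$ whenever $g$ is symmetric in $x_i,x_{i+1}$. Now (2) follows from $\pi_if-f=x_{i+1}\partial_if$. For (3), let $Z'$ be the new sequence. Since $h_m[Z_i]=h_m[Z_{i+1}]-y\,h_{m-1}[Z_{i+1}]$, we have $D_Z(g)=D_{Z'}(g)-y\,D_{Z'}(x_i^{-1}g)=D_{Z'}(g)$.
\end{proof}

When $Z_i=Y_1+\cdots+Y_i$, the map $D_Z$ takes values in $\Lambda(Y_1)\otimes\cdots\otimes\Lambda(Y_k)$. Identities there may be checked with the $Y_i$ large finite sets of variables, and so Lemma~\ref{lem:det}(1) applies to them. For instance,
\begin{equation}
\text{if $b_i=0$, then $D_Z(\key_{\comp{b}})$ is unchanged when $b_i$ and $Z_i$ are both deleted.}
\label{e:delete}
\end{equation}

\begin{lemma}
Let $Z_i=Y_1+\cdots+Y_i$, and let $f\in R_k$ be atom positive. Then
\[ D_Z(f) \qquad\text{and}\qquad h_1[Z_k]\,D_Z(f)-D_Z\big((x_1+\cdots+x_k)f\big) \]
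are nonnegative combinations of products $s_{\mu^1}[Y_1]\cdots s_{\mu^k}[Y_k]$.
\label{lem:positive}
\end{lemma}

\begin{proof}
Take the $Y_i$ to be large consecutive blocks of $x_1,\ldots,x_M$. By Lemma~\ref{lem:det}(1), the two polynomials are the images under $\pi^\tau$ of $f$ and $(x_{k+1}+\cdots+x_M)f$. The latter is atom positive by Proposition~\ref{prop:pieri}. So both polynomials are atom positive and symmetric in each block.

Any such polynomial has atom coefficients that are constant on orbits of the Young subgroup of the blocks, because it is fixed by $\pi_i$ for each $s_i$ in that subgroup. The atom $\atom_{\comp{a}}$ generates the tableaux whose right key has weight $\comp{a}$, and the $i$th crystal operators either fix this weight or change it to $s_i\comp{a}$ \cite{LS90,Kas93}. Each orbit sum of atoms is therefore the character of a crystal for the corresponding product of general linear groups.
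\end{proof}

\section{Flags}
\label{sec:flags}

Fix a Thoma parameter $\omega=(\alpha,\beta,\gamma)$, and write $|\alpha|=\sum_r\alpha_r$. Divide $[0,1]$ into consecutive intervals of lengths
\[ \beta_1,\ \beta_2,\ \ldots,\ \gamma,\ \ldots,\ \alpha_2,\ \alpha_1. \]

\begin{definition}
A \newword{cut} is a point of $[0,1]$ that is not interior to any of the intervals for $\alpha$ or $\beta$. For a cut $t$, let $\omega_t$ be the positive specialization consisting of those $\alpha_r$ and $\beta_j$, and that portion of $\gamma$, lying to the left of $t$. Set $c_r=1-\alpha_1-\cdots-\alpha_{r-1}$, and call $c_r$ a \newword{row cut} if $\alpha_r>0$.
\end{definition}

The set $C$ of cuts is compact, the row cuts are isolated in it, and all other cuts are at most $1-|\alpha|$. For cuts $s\leq t$, we have $\omega_t=\omega_s+\omega_{s,t}$ for a positive specialization $\omega_{s,t}$. Let $q$ be the weakly increasing function equal to $-\beta_j$, $0$ and $\alpha_r$ on the respective intervals. Then the power sums are
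\begin{equation}
p_m(\omega_t)=\int_0^tq(s)^{m-1}\,ds.
\label{e:power}
\end{equation}
In particular, $\omega_t$ has mass $t$ and is continuous in $t$.

\begin{definition}
For $u\in C^k$, choose $\sigma$ sorting $u$, set $v=u\sigma$, and define a functional on $R_k$ by
\[ \varphi_{\omega,u}(f)=D_{(\omega_{v_1},\ldots,\omega_{v_k})}(\pi^\sigma f). \]
\label{def:phi}
\end{definition}

\begin{lemma}
The functional $\varphi_{\omega,u}$ does not depend on the choice of $\sigma$, and it is continuous in $u$. Moreover:
\begin{enumerate}
\item if $u_i\geq u_{i+1}$, then $\varphi_{\omega,u}=\varphi_{\omega,s_iu}\circ\pi_i$;
\item the restriction of $\varphi_{\omega,(u_1,\ldots,u_{k+1})}$ to $R_k$ is $\varphi_{\omega,(u_1,\ldots,u_k)}$;
\item if $f\in R_k$ is atom positive, then $\varphi_{\omega,u}(f)\geq\varphi_{\omega,u}\big((x_1+\cdots+x_k)f\big)\geq0$.
\end{enumerate}
\label{lem:phi}
\end{lemma}

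\begin{proof}
Every sorting permutation is the shortest one multiplied on the right by an element of the stabilizer of $v$, with lengths adding. So independence follows from Lemma~\ref{lem:det}(2). Continuity then follows since each $\sigma$ sorts a closed set of sequences.

For (1), choose $\sigma$ that lists $i+1$ before $i$. Then $\sigma=s_i\sigma'$, where $\sigma'$ sorts $s_iu$ and $\pi^\sigma=\pi^{\sigma'}\pi_i$. For (2), sort $u_1,\ldots,u_k$ first, and then move $u_{k+1}$ left to its place $i$. The last step applies $\pi_i\cdots\pi_k$, which inserts a zero in position $i$ of the index of a key polynomial in $R_k$. Now use \eqref{e:delete}. For (3), apply Lemma~\ref{lem:positive} to $\pi^\sigma f$ with $Y_i=\omega_{v_{i-1},v_i}$ and $v_0=0$, and note that $h_1(\omega_{v_k})\leq1$.
\end{proof}

By (2), an infinite sequence $u$ of cuts defines a functional $\varphi_{\omega,u}$ on $R$. By (3) and Proposition~\ref{prop:pieri}, it satisfies
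\begin{equation}
\varphi_{\omega,u}(\varnothing)=1, \qquad \varphi_{\omega,u}(\comp{a})\geq\sum_{\comp{a}\cover\comp{b}}\varphi_{\omega,u}(\comp{b})\geq0.
\label{e:super}
\end{equation}

\begin{example}
Take the Plancherel parameter $\gamma=1$, for which $C=[0,1]$ and $h_m(\omega_t)=t^m/m!$. For $u=(t,1,1,\ldots)$, the nonzero values in ranks one and two are
\begin{gather*}
\varphi(1,0)=t, \qquad \varphi(0,1)=1-t,\\
\varphi(2,0)=\frac{t^2}{2}, \quad \varphi(1,1)=t-\frac{t^2}{2}, \quad \varphi(0,2)=\frac{1-t^2}{2}, \quad \varphi(0,1,1)=\frac{(1-t)^2}{2}.
\end{gather*}
Here $\varphi(x_1^2)=\varphi(x_1)^2/2$, so $\varphi$ is not multiplicative for $t>0$.
\end{example}

Different sequences can give the same functional. Call a sequence of cuts \newword{reduced} if no row cut occurs in it twice.

\begin{lemma}
For every $u\in C^k$, there is a reduced $u'\in C^k$ with $\varphi_{\omega,u}=\varphi_{\omega,u'}$.
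\label{lem:reduce}
\end{lemma}

\begin{proof}
Let $c_r$ be the largest repeated row cut, and let $i<j$ be its last two occurrences. Choose $\sigma$ sorting $u$ that lists equal entries in decreasing order of index. Then $\sigma(p)=j$ and $\sigma(p+1)=i$ for some $p$, so $\pi^\sigma f$ is symmetric in $x_p,x_{p+1}$. Replace $u_j$ by $c_{r+1}$. The new sequence is still sorted by $\sigma$, and $\omega_{c_r}$ is $\omega_{c_{r+1}}$ together with the single variable $\alpha_r$. By Lemma~\ref{lem:det}(3), the functional is unchanged. Repeat this step. The process ends, since each row cut that is treated keeps one of the $k$ entries.
\end{proof}

To recover a reduced sequence from its functional, we use symmetric polynomials. Let $t_1\geq\cdots\geq t_k$ be the rearrangement of $u\in C^k$. Since Schur polynomials are key polynomials fixed by $\pi^\sigma$, \eqref{e:delete} shows that if $\mu$ has at most $r\leq k$ parts, then
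\begin{equation}
\varphi_{\omega,u}\big(s_\mu(x_1,\ldots,x_k)\big)=D_{(\omega_{t_r},\ldots,\omega_{t_1})}\big(s_\mu(x_1,\ldots,x_r)\big).
\label{e:schur}
\end{equation}

\begin{lemma}
Let $u,u'\in C^k$ be reduced, with decreasing rearrangements $t,t'$. If $t'_i=t_i$ for $i<r$ and $t'_r<t_r$, then
\[ \varphi_{\omega,u'}\big(e_r(x_1,\ldots,x_k)\big)<\varphi_{\omega,u}\big(e_r(x_1,\ldots,x_k)\big). \]
\label{lem:strict}
\end{lemma}

\begin{proof}
For finite alphabets as in Lemma~\ref{lem:det}(1), the key polynomial $D_Z(x_1\cdots x_r)$ is the sum of $x_{j_1}\cdots x_{j_r}$ over $j_1<\cdots<j_r$ with $j_i\leq n_i$. Raising $n_1$ adds the terms whose smallest index is among the new variables. By \eqref{e:schur}, the difference in question is therefore a sum of products of elementary symmetric functions, evaluated at positive specializations.

Let $z_1<\cdots<z_p$ be the distinct values among $t_1,\ldots,t_r$, with multiplicities $m_1,\ldots,m_p$, and set $z_0=t'_r$. One of the products is $\prod_ie_{m_i}(\omega_{z_{i-1},z_i})$. If $z_i$ is a row cut, then $m_i=1$ and the factor is $z_i-z_{i-1}>0$. Otherwise $\omega_{z_{i-1},z_i}$ is nonzero and involves only $\beta$ and $\gamma$, so the factor is again positive.
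\end{proof}

\begin{definition}
A \newword{flag} for $\omega$ is an infinite sequence $u$ of cuts in which every row cut occurs exactly once and for which $\limsup_iu_i=1-|\alpha|$.
\label{def:flag}
\end{definition}

\begin{proposition}
Let $u$ be an infinite reduced sequence of cuts. Then $\varphi_{\omega,u}$ satisfies \eqref{e:project} if and only if $u$ is a flag, and in this case $\varphi_{\omega,u}$ is harmonic. Distinct pairs of a Thoma parameter and a flag give distinct functions.
\label{prop:flag}
\end{proposition}

\begin{proof}
Let $t_r$ be the limit, as $k\to\infty$, of the $r$th largest of $u_1,\ldots,u_k$. Since $u$ is reduced, $t_r\leq c_r$, and $u$ is a flag exactly when $t_r=c_r$ for all $r$. By continuity, the left side of \eqref{e:project} is the right side of \eqref{e:schur} for these limits.

If $t_r=c_r$ for all $r$, then consecutive alphabets differ by the single variables $\alpha_i$, which may be zero. So Lemma~\ref{lem:det}(1) evaluates \eqref{e:schur} as $s_\mu(\omega)$. If instead $r$ is least with $t_r<c_r$, then Lemma~\ref{lem:strict} shows that \eqref{e:project} fails for $\mu=(1^r)$.

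When \eqref{e:project} holds, the sum of $\dim\lambda(\comp{a})\cdot\varphi_{\omega,u}(\comp{a})$ over each rank is $1$. Multiplying \eqref{e:super} by $\dim\lambda(\comp{a})$ and summing over a rank forces equality in each term, and so $\varphi_{\omega,u}$ is harmonic. Finally, this function determines $\omega$ by \eqref{e:project}. By Lemma~\ref{lem:strict}, it determines the multiset $\{u_1,\ldots,u_k\}$ for every $k$, and hence it determines $u$.
\end{proof}

\section{Thoma's theorem}
\label{sec:thoma}

To show that there are no other extreme functions, we count chains. Let $f\in R_k$ be homogeneous of degree $m$, and let $\comp{d}\in\K_M$ have rank $n\geq m$, with $M\geq k$ large. Set $\lambda=\lambda(\comp{d})$, and define the \newword{Martin kernel}
\[ K(f,\comp{d})=\frac{\langle(x_1+\cdots+x_M)^{n-m}f,\comp{d}\rangle}{\dim\lambda}. \]
For $f=\atom_{\comp{b}}$, the numerator counts saturated chains from $\comp{b}$ to $\comp{d}$, by Proposition~\ref{prop:pieri}. Thus every harmonic function satisfies
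\begin{equation}
\varphi(f)=\E\,K(f,\comp{a}(n)).
\label{e:martin}
\end{equation}

List the rows $1,\ldots,M$ of $\comp{d}$ by decreasing length, putting smaller indices first in a tie, and call the position of a row in this list its \newword{place}. Let $\sigma\in S_k$ list the first $k$ rows from last place to first, and let $r_1>\cdots>r_k$ be their places. Rename the variables $y_r=x_{M+1-r}$, and set $Z_i=\{y_r:r\geq r_i\}$.

The reverse of the list sorts $\comp{d}$. It has a reduced word that first permutes the rows beyond $k$, whose operators fix $f$, then applies $\sigma$, and then moves the first $k$ rows to their positions. Hence \eqref{e:coefficient} and Lemma~\ref{lem:det}(1) give
\begin{equation}
K(f,\comp{d})=\LL_\lambda\big(D_Z(\pi^\sigma f)\big).
\label{e:kernel}
\end{equation}
Here, with $\delta=(M-1,\ldots,1,0)$ and $g$ homogeneous of degree $m$, we define
\[ \LL_\lambda(g)=\sum_{\nu\vdash n-m}\frac{\dim\nu}{\dim\lambda}\sum_{\tau\in S_M}\mathrm{sgn}(\tau)\,[y^{\lambda+\delta-(\nu+\delta)\tau}]\,g. \]
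To obtain this form, expand $(y_1+\cdots+y_M)^{n-m}=\sum_\nu\dim\nu\cdot s_\nu$ and write each $s_\nu$ as a ratio of alternants. The same expansion shows that
\begin{equation}
\LL_\lambda\big((y_1+\cdots+y_M)g\big)=\LL_\lambda(g) \qquad\text{for } m<n.
\label{e:Lharmonic}
\end{equation}
Notice also that $\LL_\lambda(y_r)$ is the probability that the last cell of a uniform standard tableau of shape $\lambda$ is in row $r$.

\begin{definition}
A \newword{wall} is an integer $w\geq0$. It separates the variables $y_1,\ldots,y_w$ \newword{above} it from the variables \newword{below} it. A partition $\nu\subseteq\lambda$ \newword{crosses} $w$ if $w\geq1$ and $\nu_w<\lambda_{w+1}$. Let $\cross_m(\lambda,w)$ be the sum of $\dim\nu/\dim\lambda$ over all $\nu\subseteq\lambda$ of size $|\lambda|-m$ that cross $w$.
\end{definition}

\begin{lemma}
Let a list of walls divide the variables into blocks $Y_1,\ldots,Y_p$, some possibly empty, and let $g=s_{\mu^1}[Y_1]\cdots s_{\mu^p}[Y_p]$ have degree $m$. There is a constant $B$, depending only on the $\mu^j$, such that $|\LL_\lambda(g)|\leq B$ and
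\[ \Big|\LL_\lambda(g)-\sum_\nu\frac{\dim\nu}{\dim\lambda}\prod_jc^{\lambda^j}_{\mu^j,\nu^j}\Big|\leq B\sum_w\cross_m(\lambda,w). \]
The first sum is over $\nu\subseteq\lambda$ of size $n-m$ crossing none of the walls, the partitions $\lambda^j,\nu^j$ consist of the rows in block $j$, and $c$ is a Littlewood--Richardson coefficient.
\label{lem:blocks}
\end{lemma}

\begin{proof}
A pair $(\nu,\tau)$ contributes only if $(\nu+\delta)_{\tau(r)}\leq(\lambda+\delta)_r$ for all $r$. This forces $\nu\subseteq\lambda$. If $\nu_r=\lambda_r$, then it forces $\tau$ to preserve both $\{r,r+1,\ldots\}$ and $\{r+1,r+2,\ldots\}$, and so to fix $r$. Thus at most $m!$ permutations contribute for each $\nu$. The coefficients of $g$ are bounded independently of the block sizes, and $\sum_{\nu\subseteq\lambda}\dim\nu\leq\dim\lambda$. This bounds both $\LL_\lambda(g)$ and the contribution of the crossing $\nu$.

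If $\nu$ does not cross $w\geq1$, then $(\lambda+\delta)_r<(\nu+\delta)_w$ for all $r>w$, so $\tau$ preserves $\{w+1,w+2,\ldots\}$. If $\nu$ crosses no wall, then $\tau$ preserves every block. The sum over $\tau$ then factors into the stated Littlewood--Richardson coefficients.
\end{proof}

The next lemma controls the error, and it is where the covers of the key poset matter. Suppose row $i$ of $\comp{d}$ has place $w_i+1$. Call this row \newword{exposed} if $w_i=0$ or the row in place $w_i$ has index greater than $i$.

\begin{lemma}
For any harmonic function and any $i$, $m$ and $N$, we have
\[ \sum_{n=m}^N\E\big[\cross_m(\lambda(n),w_i)\,;\ \text{row $i$ of $\comp{a}(n)$ is exposed}\big]\leq m\sqrt{N}. \]
\label{lem:turns}
\end{lemma}

\begin{proof}
Let $I(\comp{a})$ be the number of $j>i$ with $a_j>a_i$. By Lemma~\ref{lem:poset}(2), both $a_i$ and $I(\comp{a})$ weakly increase along a chain. Call $n$ a \emph{turn} if both are strictly larger at time $n$ than at time $n-m$. Since $a_iI(\comp{a})\leq\rk(\comp{a})$, one of them is at most $\sqrt{N}$ at time $N$. Each residue class modulo $m$ therefore contains at most $\sqrt{N}$ turns up to time $N$.

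It suffices to show that, given $\comp{a}(n)=\comp{d}$ with row $i$ exposed, $n$ is a turn with probability at least $\cross_m(\lambda,w_i)$. Suppose $\nu$ crosses $w_i$, and let $j>i$ be the row in place $w_i$. Then $d_j>d_i$ by our rule for ties. Descend from $\lambda$ to $\nu$ as follows. First remove the last cell of every row of length $d_i$. Then shorten the row in place $w_i$ to length $d_i-1$. Then finish in any way. These steps are possible because $\nu_{w_i}<d_i$.

In the key poset, the first stage shortens row $i$. The second stage acts only on row $j$, which is at first the last row of its length and afterwards the only one. At that point rows $i$ and $j$ have equal length, so this descent makes $n$ a turn. It has probability $\dim\nu/\dim\lambda$, and different $\nu$ give different descents.
\end{proof}

\begin{proposition}
Let $\varphi$ be extreme with parameter $\omega$. For every $k$, there is a probability measure on $C^k$ such that $\varphi(f)$ is the average of $\varphi_{\omega,u}(f)$ for all $f\in R_k$.
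\label{prop:mixture}
\end{proposition}

\begin{proof}
We first arrange that \eqref{e:kernel} involves only the walls of exposed rows. If row $\sigma(i)$ is not exposed, then the row one place above it has a smaller index, and so it is $\sigma(i+1)$. In this case $Z_{i+1}$ is $Z_i$ with one more variable, and $\pi^\sigma f$ is symmetric in $x_i,x_{i+1}$. Row $\sigma(k)$ is always exposed. Applying Lemma~\ref{lem:det}(3) repeatedly, we may replace $Z_i$ in \eqref{e:kernel} by $Z_i^*=Z_j$, where $j\geq i$ is least with row $\sigma(j)$ exposed. Each $Z_i^*$ is the set of variables below the wall of an exposed row.

Fix an integer $Q$. To the walls of the exposed rows among the first $k$, add the wall $r$ for each $r\leq Q$ with $\alpha_r>\alpha_{r+1}$, and the wall $\lambda'_{j+1}$ for each $j\leq Q$ with $\beta_j>\beta_{j+1}$. Crossing one of these added walls within $m$ steps requires $\lambda_r-\lambda_{r+1}<m$ or $\lambda'_j-\lambda'_{j+1}<m$. By Theorem~\ref{thm:thoma}(2), the probability of this tends to zero.

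Define the \emph{type} of $\comp{d}$ to consist of $\sigma$, the set of exposed rows among the first $k$, and the relative order of all these walls. There are finitely many types. For a type $T$ with blocks $Y_1,\ldots,Y_p$ and for $g\in\Lambda(Y_1)\otimes\cdots\otimes\Lambda(Y_p)$, set
\[ \psi_T(g)=\lim_N\frac1N\sum_{n=\deg g}^N\E\big[\LL_{\lambda(n)}(g)\,;\ \comp{a}(n)\text{ has type }T\big]. \]
The terms are bounded by Lemma~\ref{lem:blocks}, so we may pass to a subsequence of $N$ along which all these limits exist. By Lemmas~\ref{lem:blocks} and~\ref{lem:turns}, $\psi_T$ is nonnegative on products of Schur functions. By \eqref{e:Lharmonic}, Theorem~\ref{thm:thoma}(3) applies to it. Since $\sum_T\psi_T(1)=1$, we obtain a random type together with a random positive specialization for each block. Regarding each union of blocks as the sum of their specializations, \eqref{e:martin} and \eqref{e:kernel} give
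\begin{equation}
\varphi(f)=\E\,D_{Z^*}(\pi^\sigma f)\qquad\text{for all } f\in R_k.
\label{e:average}
\end{equation}

We next identify some of these specializations. For a Schur function in all the variables, $\E\,\LL_{\lambda(n)}(s_\mu)=s_\mu(\omega)$. Since $\omega$ is extreme on Young's lattice, the sum of all the blocks is almost surely $\omega$.

There are only $r$ variables above the wall $r$, so $e_{r+1}$ vanishes almost surely on the part of $\omega$ above that wall. This part thus consists of at most $r$ of the $\alpha_i$. Its expected mass is the limiting frequency of cells in the first $r$ rows, namely $\alpha_1+\cdots+\alpha_r$. So it is almost surely $(\alpha_1,\ldots,\alpha_r)$, and the part below is $\omega_{c_{r+1}}$.

The rows below the wall $\lambda'_{j+1}$ have length at most $j$, so they contain no horizontal strip of size $j+1$. By Lemma~\ref{lem:blocks} applied to this wall alone, $h_{j+1}$ vanishes almost surely on the part of $\omega$ below it. This part thus consists of at most $j$ of the $\beta_i$. Its expected mass is the limiting frequency of cells in the first $j$ columns, so it is almost surely $\omega_{\beta_1+\cdots+\beta_j}$.

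The parts below two walls are comparable under $\leq$. Hence \eqref{e:average} holds with $Z_1^*\leq\cdots\leq Z_k^*\leq\omega$, and with each $Z_i^*$ comparable to the specializations $\omega_{c_{r+1}}$ and $\omega_{\beta_1+\cdots+\beta_j}$ just found. These are closed conditions in a compact space. Taking a weak limit as $Q\to\infty$, we may assume they hold for all $r$ with $\alpha_r>\alpha_{r+1}$ and all $j$ with $\beta_j>\beta_{j+1}$.

Such a specialization $Z_i^*$ lies between two consecutive members of this family, or between the parts $\omega_{1-|\alpha|-\gamma}$ and $\omega_{1-|\alpha|}$. In the first case the two members differ by equal $\alpha$'s or by equal $\beta$'s, where we include $\omega_0$ and $\omega_1$ in the family. In the second case they differ only by $\gamma$. Either way, $Z_i^*=\omega_{v_i}$ for a cut $v_i$, and $v_1\leq\cdots\leq v_k$. Defining $u$ by $u\sigma=v$, the integrand in \eqref{e:average} is $\varphi_{\omega,u}(f)$.
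\end{proof}

We can now prove the main result.

\begin{theorem}
The map $(\omega,u)\mapsto\varphi_{\omega,u}$ is a bijection from pairs of a Thoma parameter $\omega$ and a flag $u$ for $\omega$ onto the extreme harmonic functions of the key poset. In particular, every harmonic function on the key poset is the average of the $\varphi_{\omega,u}$ under a unique probability measure.
\label{thm:main}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:flag}, the map is injective and its values are harmonic.

Let $\varphi$ be extreme with parameter $\omega$. The infinite reduced sequences of cuts form a compact set, because the row cuts are isolated. By Proposition~\ref{prop:mixture} and Lemma~\ref{lem:reduce}, padding with zeros, for each $k$ there is a probability measure on this set whose average of $\varphi_{\omega,u}$ agrees with $\varphi$ on $R_k$. A weak limit of these measures represents $\varphi$ on all of $R$. Since $\varphi$ is harmonic, equality holds in \eqref{e:super} for almost every $u$. Since $\varphi$ is extreme, $\varphi=\varphi_{\omega,u}$ for almost every $u$. By \eqref{e:project} and Proposition~\ref{prop:flag}, any such $u$ is a flag.

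It remains to show that $\varphi_{\omega,u}$ is extreme for every flag $u$. Decompose it into extreme functions. By \eqref{e:project}, almost all of them have parameter $\omega$, and so $\varphi_{\omega,u}=\E\,\varphi_{\omega,u'}$ for a random flag $u'$. It suffices to show, for each $k$, that $u'$ almost surely agrees with $u$ in its first $k$ entries.

Suppose first that $u_1\leq\cdots\leq u_k$. For $j\leq k$, let $t=\max(u'_1,\ldots,u'_j)$. Evaluating at $h_m(x_1,\ldots,x_j)$ and using \eqref{e:schur} gives $\E\,h_m(\omega_t)=h_m(\omega_{u_j})$. By \eqref{e:power},
\[ h_1(\omega_t)=t \qquad\text{and}\qquad 2h_2(\omega_t)=t^2+\int_0^tq(s)\,ds. \]
The second function is strictly convex, since $q$ is weakly increasing. By Jensen's inequality, $t=u_j$ almost surely. Thus $u'_j\leq u_j$ for all $j\leq k$. Now evaluate at $e_r(x_1,\ldots,x_k)$ for $r=1,\ldots,k$ in turn. By Lemma~\ref{lem:strict}, the $r$th largest of $u'_1,\ldots,u'_k$ almost surely equals the $r$th largest of $u_1,\ldots,u_k$. Hence $u'_j=u_j$ for all $j\leq k$.

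In general, let $\sigma\in S_k$ sort the first $k$ entries of $u$, and let $v=u\sigma$. By the previous case, the decomposition $\varphi_{\omega,v}=\E\,\varphi_{\omega,v'}$ has $v'$ agreeing with $v$ in its first $k$ entries. Composing with $\pi^\sigma$ and using Lemma~\ref{lem:phi}(1) gives $\varphi_{\omega,u}=\E\,\varphi_{\omega,v'\sigma^{-1}}$. The functions on the right are extreme by Lemma~\ref{lem:factor}. By uniqueness, this is the decomposition of $\varphi_{\omega,u}$, and the claim follows.
\end{proof}

\begin{remark}
Limits of Martin kernels need not be extreme, in contrast with Young's lattice. For $\comp{d}=(N-1,N,\ldots,N)$ with $N$ rows, \eqref{e:kernel} and the hook formula give $K(x_1,\comp{d})=1/2$ and $K(x_1^2,\comp{d})\to1/6$. The shapes converge to the Plancherel parameter, for which every extreme function has $\varphi(x_1^2)=\varphi(x_1)^2/2$. This is why Proposition~\ref{prop:mixture} averages over time.
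\end{remark}

For compositions of fixed length, the answer takes a simple form.

\begin{corollary}
The extreme harmonic functions on $\K_n$ are the functionals
\[ f\mapsto(\pi^\sigma f)(z_1,\ldots,z_n), \]
for $\sigma\in S_n$ and $0\leq z_1\leq\cdots\leq z_n$ with $z_1+\cdots+z_n=1$.
\label{cor:finite}
\end{corollary}

\begin{proof}
Extended by zero, the harmonic functions on $\K_n$ form a face of those on $\K$. If $\varphi_{\omega,u}$ lies in this face, then $e_{n+1}(\omega)=0$, so $\omega$ consists of $\alpha_1,\ldots,\alpha_n$ alone. Moreover $\varphi_{\omega,u}(e_r(x_1,\ldots,x_n))=e_r(\omega)$ for all $r$, so by Lemma~\ref{lem:strict}, $u_1,\ldots,u_n$ is a rearrangement of $c_1,\ldots,c_n$. By Lemma~\ref{lem:det}(1), the determinant in Definition~\ref{def:phi} is then evaluation at $(\alpha_n,\ldots,\alpha_1)$. Conversely, any rearrangement of $c_1,\ldots,c_n$ followed by zeros is a flag for such an $\omega$, and its function gives full mass to $\K_n$.
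\end{proof}

P\'olya \cite{Pol28} proved that a form is positive on the simplex exactly when its product with a large power of $x_1+\cdots+x_n$ has positive monomial coefficients. The analog for atoms requires $n!$ inequalities.

\begin{corollary}
For $f\in R_n$ homogeneous of degree $m$, the following are equivalent.
\begin{enumerate}
\item For all large $N$, every atom in $R_n$ of degree $m+N$ has a positive coefficient in $(x_1+\cdots+x_n)^Nf$.
\item For every $\sigma\in S_n$, the polynomial $\pi^\sigma f$ is positive at every nonzero point with $0\leq z_1\leq\cdots\leq z_n$.
\end{enumerate}
\label{cor:polya}
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:finite}, (2) says that $\varphi(f)>0$ for every harmonic function on $\K_n$. This follows from (1) by \eqref{e:martin}. If (1) fails, then $K(f,\comp{d})\leq0$ for a sequence of $\comp{d}\in\K_n$ with rank tending to infinity. Each rank of $\K_n$ is finite, so a subsequence of the kernels converges to a harmonic function, and this has $\varphi(f)\leq0$.
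\end{proof}

\begin{example}
The form $f=x_1^2-x_1x_2+4x_2^2$ is positive on the simplex, so P\'olya's theorem applies to it. However $\pi_1f=x_1^2-4x_1x_2+x_2^2$ is negative at $(1/2,1/2)$. By \eqref{e:martin}, $(x_1+x_2)^Nf$ is not atom positive for any $N$.
\end{example}

Finally, the classification has a consequence for Young's lattice itself.

\begin{corollary}
Let $\lambda(n)$ be the random chain in Young's lattice with Thoma parameter $\omega$. Almost surely, $\lambda_r(n)=\lambda_{r+1}(n)$ for infinitely many $n$ if $\alpha_r=0$, and for finitely many $n$ if $\alpha_r>0$. In particular, in Plancherel growth any two consecutive rows have equal length infinitely often.
\label{cor:ties}
\end{corollary}

\begin{proof}
Having finitely many ties is a tail event, so it has probability $0$ or $1$. By Lemma~\ref{lem:phi}(1), composing with $\pi_i$ sorts entries $i$ and $i+1$ of a flag into decreasing order. The chain $\lambda(n)$, regarded in $\K$, is extreme and fixed by every $S_i$. By Lemma~\ref{lem:factor}, its flag is therefore weakly decreasing, and so it is $c=(c_1,c_2,\ldots)$.

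If $\alpha_r>0$, then $s_rc\neq c$. The chain $\comp{a}(n)$ for the flag $s_rc$ has a different law from $\lambda(n)$, while $S_r\comp{a}(n)$ has the same law. So with positive probability $a_r(n)<a_{r+1}(n)$ for some $n$. By Lemma~\ref{lem:poset}(2), there are then no further ties.

Conversely, suppose there are almost surely finitely many ties. Set $\comp{a}(n)=s_r\lambda(n)$ after the last tie, and $\comp{a}(n)=\lambda(n)$ until then. By Lemma~\ref{lem:poset}, this is a chain in $\K$: for large $N$, it begins with the chain to $s_r\lambda(N)$ that lies over $\lambda(0),\ldots,\lambda(N)$. Since $\comp{a}(n)$ is determined by $\lambda(n),\lambda(n+1),\ldots$, this chain comes from a harmonic function and has trivial tail. By Theorem~\ref{thm:main}, it has a flag. That flag differs from $c$, but becomes $c$ on sorting entries $r$ and $r+1$. Hence $c_r\neq c_{r+1}$, that is, $\alpha_r>0$.
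\end{proof}

\end{document}
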